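# Removing centers from paths of closed 1-forms by taking a minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moraga Ferrándiz proved that, on a closed manifold of dimension at least 3, a generic path of closed 1-forms in a nonzero cohomology class can be freed of zeros of extremal index, provided its endpoints have none. We give a short elementary proof. All zeros of index 0 are removed at once, by replacing a primitive in one ball with its smoothed minimum with an explicit quadratic function. Zeros of top index are removed in the same way in a second ball.

## 1. Introduction

Let $M$ be a closed connected smooth manifold of dimension $n$, and let $u\in H^1(M;\mathbb R)$ be nonzero. Let $\Omega_u$ be the affine space of closed 1-forms in the class $u$. All forms and paths are smooth.

The *Hessian* of a closed form at a zero is the Hessian of a local primitive. The form is *Morse* if all these Hessians are nondegenerate. A *center* is a zero of index $0$ or $n$.

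A path $(\alpha_t)_{t\in[0,1]}$ in $\Omega_u$ is *generic* if $\alpha_t$ is Morse except at finitely many times $t_i\in(0,1)$, at each of which there is one degenerate zero, a birth or a death. Near that zero,
$$\alpha_t=d\bigl(x_1^3\mp(t-t_i)x_1+Q(x_2,\dots,x_n)\bigr)$$
with $Q$ a nondegenerate quadratic form. As usual, the chart may depend on $t$, and $t$ may be reparametrized; see Remark 1.

**Theorem** (Moraga Ferrándiz [M, Theorem 1]). *Let $n\ge3$. Every generic path $(\alpha_t)$ in $\Omega_u$ such that $\alpha_0$ and $\alpha_1$ have no centers can be deformed in $\Omega_u$, with fixed endpoints, into a generic path $(\beta_t)$ with no centers at all.*

### Previous work

The existence of a single Morse form without centers in $\Omega_u$ is due to Arnoux and Levitt [AL] when $u$ has rank greater than one, and to Latour [Lat] in general. For real-valued functions, the removal of superfluous extrema from paths belongs to Cerf theory [C]; see Kirby [K] and Laudenbach [L1]. Gay and Kirby [GK, Theorem 1.4] treat circle-valued functions, which correspond to classes of rank one.

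For an arbitrary class $u$, the only proof I know is that of [M], which builds on [L1]. It uses Novikov homology to find a saddle that can cancel a given center. It then bounds the lengths of the connecting gradient lines and analyses the times at which the saddle changes or a handle slide occurs. The centers are removed by a double induction, using the rearrangement, cancellation, lips, swallowtail and birth-shifting lemmas.

### What is new

The contribution of this note is the proof. It uses none of those lemmas, and no gradient flow, Novikov homology or induction.

Think of a local primitive $f_t$ as the height of a landscape. We draw one arc through all the local minima of all the $f_t$. Since $u\ne0$, the arc can be prolonged to arbitrarily low ground. We then cut a narrow sloping channel along it, replacing $f_t$ by a smoothing of $\min(f_t,g_t)$, where $g_t$ is linear along the arc and very convex across it. The old minima disappear, and the concavity of $\min$ prevents new ones. No maximum appears, because $g_t$ is very convex in $n-1\ge2$ directions and the smoothing spoils only one of them.

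Several ingredients have precedents. The smoothing is the regularized maximum of pluripotential theory [D, Ch. I, §5], with signs reversed. That the crease of a minimum adds one to the index is familiar from the Morse theory of min-type functions [GR]. Lowering a function along an arc is used to cancel a pair of critical points in [L2], and Saeki [S] joins all definite folds into one arc before eliminating them.

### Standard facts used

Besides tubular neighborhoods and isotopies, we use two general position statements.

**(G)** *A path in $\Omega_u$ with Morse endpoints can be $C^\infty$-approximated by generic paths with the same endpoints.*

This is the consequence of Thom transversality that justifies the word "generic". One writes $\alpha_t=\alpha_0+dh_t$ and perturbs $h_t$; see [C], [L1, §2] and [M, §1].

**(P)** *Let $n\ge3$, and let $T\subset M$ be a compact subset of a finite union of smooth curves. Let $\gamma:[-1,1]\to M$ be a smooth path that embeds a finite union $A\subset(-1,1)$ of closed intervals into $M\smallsetminus T$. Then $\gamma$ can be $C^1$-approximated, without change on $A$, by smooth embeddings that avoid $T$.*

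This is general position for curves, valid because $1+1<n$; see [H, Ch. 2–3].

## 2. The local lemma

Call a zero, or a critical point, *indefinite* if its Hessian has both a positive and a negative eigenvalue. It is allowed to be degenerate.

Let $B=[-1,1]\times D^{n-1}$, with coordinates $x=(s,z)$, $|z|\le1$, and the Euclidean metric. The differential $d$ and the Hessian $D^2$ are taken in $x$ only. We often omit the subscript $t$.

**Lemma.** *Let $n\ge3$, and let $f_t:B\to\mathbb R$, $t\in[0,1]$, be a smooth family. Put*
$$S=\{(x,t): df_t(x)=0,\ D^2f_t(x)\ge0\}.$$
*Assume that:*

- **(a)** *$f_t<-1$ on the end disks $\{s=\pm1\}$;*
- **(b)** *at every point of $S$ we have $z=0$, $f_t>1$ and $0<t<1$;*
- **(c)** *at every critical point of every $f_t$, the Hessian has at least two positive eigenvalues.*

*Then there is a smooth family $F_t$, equal to $f_t$ near the boundary of $B\times[0,1]$, such that all critical points of all the $F_t$ are indefinite.*

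**Proof.** Let $C>0$ bound $|f|$ and the operator norm of $D^2f$ on $B\times[0,1]$. By (c) and compactness, there is $\varepsilon>0$ such that $D^2f$ has at least two positive eigenvalues wherever $|df|\le\varepsilon$. Fix $K>2C+2$ so large that
$$\frac CK\sqrt{1+2K(C+2)}\le\varepsilon. \tag{1}$$

The set $S$ is compact. By (b), there is therefore a smooth function $\tau:[0,1]\to[0,\infty)$ that vanishes at all times occurring in $S$ and has $\tau(0)=\tau(1)=C+2$. Put
$$g_t(s,z)=s+\tfrac K2|z|^2+\tau(t).$$
Then $dg$ never vanishes, and
$$g<f\ \text{ on } S,\qquad g>f\ \text{ on }\partial(B\times[0,1]). \tag{2}$$
Indeed, on $S$ we have $g=s\le1<f$. On the end disks, $g\ge-1>f$. Where $|z|=1$ or $t\in\{0,1\}$, we have $g>C\ge f$.

Choose a smooth function $\rho:\mathbb R\to\mathbb R$ with $\rho(y)=0$ for $y\le-1$, $\rho(y)=y$ for $y\ge1$, and $\rho''>0$ on $(-1,1)$. One is obtained by integrating twice an even bump function of integral 1. For $0<\delta<1$, define the smoothed minimum
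$$F=f-\delta\,\rho(y),\qquad y=\frac{f-g}{\delta}.$$
By (2), $F=f$ near $\partial(B\times[0,1])$ when $\delta$ is small. Writing $\theta=\rho'(y)\in[0,1]$, we have
$$dF=(1-\theta)\,df+\theta\,dg, \tag{3}$$
$$D^2F=H-\frac{\rho''(y)}{\delta}\,(df-dg)^2,\qquad\text{where } H=(1-\theta)D^2f+\theta K|dz|^2. \tag{4}$$
Since $dg\neq0$, at a critical point of $F_t$ we have $\theta<1$, and hence $y<1$.

*Claim 1. At every critical point of $F_t$, the Hessian $D^2F$ has a positive eigenvalue.*

Put $\mu=\theta/(1-\theta)\ge0$. Then $df=-\mu\,dg$, and $H$ is a positive multiple of $D^2f+\mu K|dz|^2$. We show that $H$ is positive definite on some 2-plane.

If $\mu K>C$, then $H$ is positive definite on $\ker ds$, which has dimension $n-1\ge2$.

Suppose that $\mu K\le C$. From $y<1$ we get $g<f+1$, so $\frac K2|z|^2\le C+2$. By (1),
$$|df|=\mu\,|dg|\le\frac CK\sqrt{1+K^2|z|^2}\le\varepsilon .$$
Thus $D^2f$ is positive definite on a 2-plane, and so is $H$.

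In both cases the 2-plane contains a vector $v\ne0$ with $(df-dg)(v)=0$. By (4), $D^2F(v,v)=H(v,v)>0$.

*Claim 2. If $\delta$ is small enough, then at every critical point of every $F_t$, the Hessian $D^2F$ has a negative eigenvalue.*

Otherwise there are $\delta_j\to0$ and critical points $(x_j,t_j)$ of the corresponding families $F$ at which $D^2F\ge0$. Let $y_j<1$ and $H_j$ be the values of $y$ and $H$ there. If $y_j\le-1$, then (3) and (4) show that $(x_j,t_j)$ is a point of $S$ with $f<g$, contrary to (2). So $|y_j|<1$.

Pass to a subsequence with $(x_j,t_j)\to(x_*,t_*)$ and $y_j\to y_*\in[-1,1]$. Put $\theta_*=\rho'(y_*)$. At $(x_*,t_*)$ we have $f=g$, because $\delta_jy_j\to0$. By (3), we also have
$$(1-\theta_*)(df-dg)=-dg\ne0. \tag{5}$$
Hence $y_*\ne1$, and $df\ne dg$ at that point.

By (4), the inequality $D^2F\ge0$ gives, at $(x_j,t_j)$,
$$H_j\ge0\qquad\text{and}\qquad\rho''(y_j)\,|df-dg|^2\le\delta_j(C+K).$$
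The second inequality forces $\rho''(y_*)=0$. Therefore $y_*=-1$ and $\theta_*=0$. At $(x_*,t_*)$, equation (5) now gives $df=0$, and $D^2f=\lim H_j\ge0$. So $(x_*,t_*)$ is a point of $S$ with $f=g$, contrary to (2).

The two claims prove the lemma. ∎

## 3. Proof of the theorem

It suffices to join $\alpha_0$ to $\alpha_1$ by *some* path in $\Omega_u$ all of whose zeros are indefinite. This property of a path is $C^1$-open, because $M\times[0,1]$ is compact. So (G) then gives a generic path $(\beta_t)$ with the same property and the same endpoints. It has no centers, and
$$(1-r)\alpha_t+r\beta_t,\qquad r\in[0,1],$$
deforms the given path into it, within $\Omega_u$ and with fixed endpoints.

We may also assume that $\alpha_0$ and $\alpha_1$ have no common zero. Indeed, an isotopy of $M$ moves the finitely many zeros of $\alpha_1$ off those of $\alpha_0$, and it carries $\alpha_1$ through forms in $\Omega_u$ with only indefinite zeros.

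### Step 1. A path whose zeros trace an embedded curve in $M$

Fix a Riemannian metric, and put $\omega=\alpha_1-\alpha_0$ and $\ell_t=\alpha_0+t\omega$. Since there is no common zero, $|\ell_t|+|\omega|\ge2c$ on $M\times[0,1]$ for some $c>0$. By (G), we can choose a generic path from $\alpha_0$ to $\alpha_1$, from now on denoted $(\alpha_t)$, with
$$|\alpha_t-\ell_t|<c,\qquad|\partial_t\alpha_t-\omega|<c.$$
By genericity, $Z=\{(x,t):\alpha_t(x)=0\}$ is a compact 1-dimensional submanifold of $M\times[0,1]$.

If $(x,t)\in Z$, then $|\ell_t(x)|<c$, so $|\omega(x)|>c$. Hence $r\mapsto\langle\alpha_r(x),\omega(x)\rangle$ has positive derivative on all of $[0,1]$. It follows that $x$ is a zero only at time $t$. It also follows that $\partial_t\alpha_t(x)\ne0$, so $\partial_t$ is not tangent to $Z$. Thus the projection $Z\to M$ is an embedding, and we identify $Z$ with its image.

Define two compact subsets of $Z$:

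- $S^+$, where the Hessian is positive semidefinite;
- $T^+$, where the Hessian has fewer than two positive eigenvalues.

Define $S^-$ and $T^-$ in the same way for $(-\alpha_t)$. Clearly $S^-\subset T^+$. Every Hessian along $Z$ has rank at least $n-1\ge2$, so $S^+\cap T^+=S^-\cap T^-=\varnothing$.

The endpoints have no centers, so each center can be followed backwards in time to a birth and forwards to a death. Hence $S^+$ and $S^-$ are finite unions of disjoint compact arcs, all of whose points occur at times $0<t<1$.

### Step 2. Two tubes

Choose a smooth path $\gamma:[-\frac12,\frac12]\to M$ that runs through the arcs of $S^+$ one after another, parametrizing each of them regularly. Choose a constant $a$ so that
$$f_t(s)=a+\int_0^s\gamma^*\alpha_t \tag{6}$$
is greater than $1$ for all $|s|\le\frac12$ and all $t$.

Since $u\ne0$, through each point of $M$ there is a loop on which $u$ has negative period. This period is the integral of $\alpha_t$ over the loop for every $t$. Extend $\gamma$ to $[-1,1]$ by running outward from each of its ends many times around such a loop. With enough turns, (6) gives $f_t(\pm1)<-1$ for all $t$.

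These strict inequalities survive a $C^1$-small change of $\gamma$. By (P), we may therefore replace $\gamma$ with an embedded arc $\gamma^+$ that avoids $T^+$ and is unchanged along $S^+$.

Apply the same construction to $(-\alpha_t)$ to get an embedded arc $\gamma^-$ that contains $S^-$ and avoids $T^-\cup\gamma^+$. Here (P) applies because $S^-$ is disjoint from $T^-$ and, being contained in $T^+$, from $\gamma^+$.

Thicken the two arcs to disjoint tubes $B^\pm\cong[-1,1]\times D^{n-1}$, with axes $\gamma^\pm$ and with $B^\pm\cap T^\pm=\varnothing$. Let $f_t^\pm$ be the primitive of $\pm\alpha_t$ on $B^\pm$ that extends the function already chosen on the axis. It is smooth in $(x,t)$.

Both families satisfy the hypotheses of the Lemma. Condition (a) holds if the tubes are thin enough. Condition (b) holds because $S^\pm$ lies on the part $|s|\le\frac12$ of the axis and occurs at times $0<t<1$. Condition (c) holds because $B^\pm$ avoids $T^\pm$.

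### Step 3. The new path

Let $F_t^\pm$ be the families given by the Lemma. Extend the differences $F_t^\pm-f_t^\pm$ by zero to smooth functions on $M$, and put
$$\alpha'_t=\alpha_t+d(F_t^+-f_t^+)-d(F_t^--f_t^-).$$
This is a path in $\Omega_u$ from $\alpha_0$ to $\alpha_1$. On $B^\pm$ it equals $\pm dF_t^\pm$, whose zeros are indefinite by the Lemma. Elsewhere it equals $\alpha_t$, whose zeros there are indefinite because $S^\pm\subset B^\pm$. This is the path we needed. ∎

## 4. Remarks on the conventions

**1. The birth–death model.** In [M] the model is written in a chart independent of $t$. This can be arranged for $(\beta_t)$ afterwards. First reparametrize $t$ as the models require. If $\varphi_t$ are the local parametrizations near a birth or death time $t_i$, isotopy extension gives diffeomorphisms $\Phi_t$ of $M$ with $\Phi_{t_i}=\mathrm{id}$ and $\Phi_t\circ\varphi_{t_i}=\varphi_t$ near the origin. Replace $\beta_t$ by $\Phi_{\sigma(t)}^*\beta_t$, where $\sigma(t)=t$ near $t_i$ and $\sigma(t)=t_i$ outside a slightly larger interval. The class, the endpoints and the indices are unchanged.

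**2. Connectedness.** The theorem also holds for disconnected $M$. An exact Morse form on a closed manifold has a center, so the hypothesis on $\alpha_0$ makes $u$ nonzero on every component. Construct a path with indefinite zeros on each component, and then apply (G) on $M$.

## References

[AL] P. Arnoux and G. Levitt, *Sur l'unique ergodicité des 1-formes fermées singulières*, Invent. Math. 84 (1986).

[C] J. Cerf, *La stratification naturelle des espaces de fonctions différentiables réelles et le théorème de la pseudo-isotopie*, Publ. Math. IHÉS 39 (1970).

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[GK] D. Gay and R. Kirby, *Indefinite Morse 2-functions: broken fibrations and generalizations*, Geom. Topol. 19 (2015); arXiv:1102.0750.

[GR] V. Gershkovich and H. Rubinstein, *Morse theory for Min-type functions*, Asian J. Math. 1 (1997).

[H] M. W. Hirsch, *Differential Topology*, Graduate Texts in Mathematics 33, Springer, 1976.

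[K] R. Kirby, *A calculus for framed links in $S^3$*, Invent. Math. 45 (1978).

[Lat] F. Latour, *Existence de 1-formes fermées non singulières dans une classe de cohomologie de de Rham*, Publ. Math. IHÉS 80 (1994).

[L1] F. Laudenbach, *A proof of Reidemeister–Singer's theorem by Cerf's methods*, Ann. Fac. Sci. Toulouse Math. 23 (2014); arXiv:1202.1130.

[L2] F. Laudenbach, *A proof of Morse's theorem about the cancellation of critical points*, C. R. Math. Acad. Sci. Paris 351 (2013); arXiv:1307.2545.

[M] C. Moraga Ferrándiz, *Elimination of extremal index zeroes from generic paths of closed 1-forms*, Math. Z. 278 (2014); arXiv:1303.5918.

[S] O. Saeki, *Elimination of definite fold II*, arXiv:1709.03804.
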